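\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[4]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\ol}{\overline}
\newcommand{\dd}{\displaystyle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Nonlocal approximation of the Stefan problem]{Approximation of the Stefan problem by a nonlocal free boundary problem in arbitrary dimension and geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlocal diffusion model with free boundaries of Cao--Du--Li--Li and Cort\'azar--Quir\'os--Wolanski has been developed for intervals and balls. We formulate it for ranges of general shape in $\R^N$, and prove that it has a unique global solution and obeys a comparison principle. We then show that, as the kernel concentrates, the solution and its range converge to those of the Stefan problem with a reaction term. The convergence holds on every bounded time interval, through all singularities and changes of topology, and comes with an algebraic error estimate. The kernel may be any radial one with finite second moment, and the free boundary condition needs no modification.

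\medskip
\noindent{\bf Key words:} Free boundary, nonlocal diffusion, Stefan problem, viscosity solution, approximation.

\noindent{\bf MSC2020 subject classifications:} 35R35, 35R09, 35D40, 80A22.
\end{abstract}

\maketitle

\section{Introduction}

The Stefan type problem
\begin{equation}\label{S}
\begin{cases}
v_t=\Delta v+f(t,x,v), & t>0,\ x\in G(t),\\
v=0,\quad V=\mu|\nabla v|, & t>0,\ x\in\partial G(t),\\
G(0)=\Omega_0,\quad v(0,x)=u_0(x), & x\in\Omega_0,
\end{cases}
\end{equation}
describes a population with density $v$ and range $G(t)\subset\R^N$. Here $V$ is the outward normal velocity of the boundary, $\mu>0$, and the unit of time is chosen so that the diffusion rate is $1$. As a population model it goes back to \cite{DL} for $N=1$ and to \cite{DG,DMW} for general domains. For $f\equiv0$ it is the one-phase Stefan problem. Parts of the boundary can collide and holes can close, so in general a global solution exists only in a weak sense.

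A nonlocal counterpart was introduced in \cite{CDLL} and, for $f\equiv0$, in \cite{CQW}. Let $k(\xi)$ be the rate at which an individual jumps by the vector $\xi$, and put
\[
\cL u(x):=\int_{\R^N}k(\xi)\,[u(x+\xi)-u(x)]\,d\xi .
\]
With $u=0$ outside the range $(g(t),h(t))$, the one dimensional model reads
\begin{equation}\label{1D}
\begin{cases}
u_t=\cL u+f(t,x,u),\qquad g(t)<x<h(t),\\[1mm]
\dd g'(t)=-\mu\int_{g(t)}^{h(t)}\!\!\int_{-\infty}^{g(t)}k(x-y)u(t,x)\,dy\,dx,\\[3mm]
\dd h'(t)=\mu\int_{g(t)}^{h(t)}\!\!\int_{h(t)}^{\infty}k(x-y)u(t,x)\,dy\,dx .
\end{cases}
\end{equation}
For $N\ge2$, the paper \cite{CQW} describes in words how a general boundary should move. It points out that a weak notion of solution is needed, leaves this for later work, and treats balls. The radial problem with a reaction term is studied in \cite{DN2}. As far as we know, the theory has remained confined to intervals and balls, including its recent fractional version \cite{CDN}.

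On a fixed domain, random diffusion is the limit of nonlocal diffusion with concentrating kernels \cite{CER,SX}. For free boundaries, Du and Ni \cite{DN1} proved such a result when $N=1$, for compactly supported kernels and smooth data. They modified \eqref{1D} by measuring the flux slightly inside the range, and conjectured that a modification is unavoidable. Their barriers are built from classical solutions of \eqref{S}, which are not available for general domains. Limits in any dimension are known for a different model, in which the Laplacian in the enthalpy equation is replaced by $\cL$ \cite{BCQ,CLZ}. That model has no law of motion for a front, and it exhibits mushy regions and nucleation.

In this paper we set up the model with a sharp front in full geometric generality, and prove that it approximates \eqref{S}. A jump by $\xi$ passes through $x$ when it starts at $x-s\xi$ with $0<s<1$. Hence the number of jumps per unit time and area that cross a surface at $x$ in the direction of its normal $\nu$ is $\cF[u](t,x,\nu)$, where
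\begin{equation}\label{F}
\cF[u](t,x,p):=\int_{\R^N}k(\xi)\,(\xi\cdot p)^+\int_0^1u(t,x-s\xi)\,ds\,d\xi .
\end{equation}
This puts the verbal rule of \cite{CQW} into a formula, by the device of Irving and Kirkwood \cite{IK}. With $\nu$ the outer unit normal, our problem is
\begin{equation}\label{P}
\begin{cases}
u_t=\cL u+f(t,x,u), & t>0,\ x\in\Omega(t),\\
u=0, & t>0,\ x\notin\Omega(t),\\
V=\mu\,\cF[u](t,x,\nu), & t>0,\ x\in\partial\Omega(t),\\
\Omega(0)=\Omega_0,\quad u(0,x)=u_0(x), & x\in\R^N.
\end{cases}
\end{equation}
The third line is understood in the viscosity sense (Definition \ref{def}). We assume the following.
\begin{itemize}
\item[$(\mathbf k)$:] $k\in C(\R^N)\cap L^1(\R^N)$ is nonnegative and radial, and $k(0)>0$.
\item[$(\mathbf{f_1})$:] $f(t,x,0)\equiv0$, and for each $M>0$ there is $L$ such that, for $u,w\in[0,M]$,
\[
|f(t,x,u)-f(s,y,w)|\le L|u-w|+Lu\,(|t-s|+|x-y|).
\]
\item[$(\mathbf{f_2})$:] There is $K_0>0$ with $f(t,x,u)\le0$ for $u\ge K_0$.
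\item[$(\mathbf I)$:] $\Omega_0$ is a bounded open set with Lipschitz boundary, not necessarily connected, and $u_0\in C(\R^N)$ is positive in $\Omega_0$ and zero elsewhere.
\end{itemize}

\begin{theorem}\label{T1}
Suppose $(\mathbf k)$, $(\mathbf{f_1})$, $(\mathbf{f_2})$ and $(\mathbf I)$ hold. Then \eqref{P} has a unique solution, defined for all $t\ge0$. The function $u$ is continuous, and $u(t,\cdot)$ is positive exactly in $\Omega(t)$. The sets $\Omega(t)$ are bounded and open, are locally Lipschitz in $t$ for the Hausdorff distance $d_H$, and satisfy $\ol{\Omega(s)}\subset\Omega(t)$ for $s<t$. Both $u$ and $\Omega(t)$ increase with $u_0$.
\end{theorem}

To compare \eqref{P} with \eqref{S}, we normalise the kernel and measure its concentration by a single number $\kappa$:
\begin{equation}\label{kappa}
\int_{\R^N}k(\xi)|\xi|^2d\xi=2N,\qquad \kappa:=\int_{\R^N}k(\xi)|\xi|^2\min\{|\xi|,1\}\,d\xi .
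\end{equation}

\begin{theorem}\label{T2}
Suppose $(\mathbf{f_1})$, $(\mathbf{f_2})$ and $(\mathbf I)$ hold and $u_0$ is Lipschitz. Let $(v,G)$ be the weak solution of \eqref{S}, extended by zero, and let $T>0$. There exist $\kappa_0,C>0$ and a function $\omega$ with $\omega(0+)=0$, all independent of $k$, with the following property. If $k$ satisfies $(\mathbf k)$ and \eqref{kappa} with $\kappa\le\kappa_0$, then the solution of \eqref{P} satisfies, for all $t\in[0,T]$,
\[
\begin{cases}
\|u(t,\cdot)-v(t,\cdot)\|_{L^\infty(\R^N)}\le\omega(\kappa),\\[1mm]
\|u(t,\cdot)-v(t,\cdot)\|_{L^1(\R^N)}+|\Omega(t)\,\triangle\, G(t)|\le C\kappa^{1/54},\\[1mm]
d_H(\Omega(t),G(t))\le C\kappa^{1/(54(N+2))}.
\end{cases}
\]
\end{theorem}

For example, let $J$ satisfy $(\mathbf k)$ and have finite second moment, and take
\begin{equation}\label{keps}
k_\epsilon(\xi):=\frac{C_*}{\epsilon^{N+2}}J\Big(\frac\xi\epsilon\Big),\qquad C_*:=2N\Big[\int_{\R^N}J(z)|z|^2dz\Big]^{-1}.
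\end{equation}
Then $\kappa=C_*\int J(z)|z|^2\min\{\epsilon|z|,1\}\,dz\to0$ as $\epsilon\to0$, so the solutions converge. If $J$ has a finite moment of order $2+\alpha$ with $0<\alpha\le1$, then $\kappa=O(\epsilon^\alpha)$. No regularity of $\partial G(t)$ is assumed or used for $t>0$. We have not tried to optimise the exponents.

\begin{remark}\label{R1}
For intervals, \eqref{P} is \eqref{1D}, and for radial data it is the model of \cite{CQW,DN2}. In particular, the case $N=1$ of Theorem \ref{T2} shows that the modification made in \cite{DN1} is not needed.
\end{remark}

\begin{remark}\label{R2}
For Fisher--KPP nonlinearities, Theorem \ref{T1} carries the spreading speed found in \cite{DN2} over to nonradial data whose range contains a large enough ball. We do not prove a full spreading--vanishing dichotomy for general shapes.
\end{remark}

Section 2 defines solutions, gathers the basic tools and outlines the method. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4, and Section 5 justifies the two remarks.

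\section{Preparations}

Fix $M_0\ge K_0$ that bounds the initial functions under consideration. The solutions of \eqref{S} and \eqref{P} take values in $[0,M_0]$, so we may replace $f(t,x,u)$ by $f(t,x,\min\{u^+,M_0\})$. Then, for some $L\ge1$ and all real $u,w$,
\begin{equation}\label{Lip}
|f(t,x,u)-f(s,y,w)|\le L|u-w|+Lu^+(|t-s|+|x-y|).
\end{equation}

We begin with the flux. A change of variables in \eqref{F} gives
\begin{equation}\label{FK}
\cF[u](t,x,p)=\int_{\R^N}K(\xi)(\xi\cdot p)^+u(t,x-\xi)\,d\xi,\qquad K(\xi):=\int_1^\infty k(s\xi)s^{N-1}ds .
\end{equation}
Here $K>0$ near the origin, and $|\xi|K(\xi)\le\|k\|_1|\xi|^{1-N}$ is locally integrable. If $0\le u(t,\cdot)\le M_0$ vanishes outside a ball of radius $R$, then \eqref{F} shows that
\begin{equation}\label{Fb}
0\le\cF[u](t,x,p)\le2RM_0\|k\|_1|p|\qquad\text{for all }x,p.
\end{equation}

\begin{lemma}\label{flux}
Let $U$ be a radial Borel function with $0\le U\le M$. Let $z\in\partial B_R$ and $\nu=z/R$.
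\begin{itemize}
\item[(i)] If $U=0$ outside $B_R$, then $|\partial B_R|\,\cF[U](z,\nu)=\int_{\R^N\setminus B_R}k*U\,dx$.
\item[(ii)] If $U=0$ in $B_R$, $R\le1$ and \eqref{kappa} holds, then
\[
|\partial B_R|\,\cF[U](z,-\nu)\le\int_{B_R}k*U\,dx+C(N)M\kappa R^{N-3}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry, the left sides are the integrals of the flux over $\partial B_R$. For fixed $\xi$, the map $(z,s)\mapsto z-s\xi$ is injective on $\{z\in\partial B_R:\pm\xi\cdot z>0\}\times(0,1)$, with Jacobian $|\xi\cdot\nu|$. So the left side is the integral of $k(\xi)U(x)$ over the pairs $(x,\xi)$ for which the segment from $x$ to $x+\xi$ leaves $B_R$ in case (i), or enters $B_R$ in case (ii). This proves (i).

In (ii), the segments ending in $B_R$ contribute $\int_{B_R}k*U$. Each of the others contains a whole chord of $B_R$. It therefore lies on a line whose distance $b$ from the origin satisfies $R^2-|\xi|^2/4\le b^2\le R^2$, and on each such line the starting points fill a length at most $|\xi|$. For fixed $\xi$, these starting points have measure at most
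\[
CR^{N-1}|\xi|\min\{1,|\xi|^2/R^2\}\le CR^{N-3}|\xi|^2\min\{|\xi|,1\}.\qedhere
\]
\end{proof}

Next comes a maximum principle whose constants do not depend on $k$.

\begin{lemma}\label{mp}
Let $\tau:\R^N\to[0,\infty]$ and $c\ge0$. Let $z$ be a bounded Borel function on $[0,T]\times\R^N$, continuous in $t$. Suppose that, for each $x$, we have $z(t,x)\le c$ for $t\le\tau(x)$, and $z_t\le\cL z+L|z|+c$ in the sense of distributions on $(\tau(x),T)$. Then $z\le c(1+t)e^{Lt}$.
\end{lemma}

\begin{proof}
Put $y=e^{(\|k\|_1-L)t}[z-c(1+t)e^{Lt}]$ and $m(t)=\sup_{[0,t]\times\R^N}y^+$. Then $y\le0$ for $t\le\tau(x)$, and $y_t\le k*y$ on the time intervals where $y(\cdot,x)>0$. Hence $m(t)\le\|k\|_1\int_0^tm$, and $m\equiv0$.
\end{proof}

We describe a growing range by the time at which it reaches each point. An \emph{entry time} is a Borel function $\tau:\R^N\to[0,\infty]$ that vanishes on $\Omega_0$ and has bounded sublevel sets. We write
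\[
\Sigma(t):=\{\tau\le t\},\qquad \Omega(t):=\{\tau<t\}\ \ (t>0),\qquad\Omega(0):=\Omega_0 .
\]
By Picard iteration there is a unique bounded solution $u=u^\tau$ of
\begin{equation}\label{ut}
u(t,x)=u_0(x)+\int_0^t\chi_{\{s>\tau(x)\}}\big[\cL u(s,x)+f(s,x,u(s,x))\big]ds,
\end{equation}
and it is continuous if $\tau$ is. By Lemma \ref{mp}, $0\le u^\tau\le M_0$, and $u^\tau$ increases when $u_0$ increases or $\tau$ decreases. Since $u^\tau$ is Lipschitz in $t$ uniformly in $x$, \eqref{FK} shows that $\cF[u^\tau]$ is always continuous in $(t,x,p)$. With $\lambda:=\|k\|_1+L$, we also have
\begin{equation}\label{low}
e^{\lambda t}u(t,x)\ge u_0(x)+\int_0^t\chi_{\{s>\tau(x)\}}e^{\lambda s}(k*u)(s,x)\,ds\ge u_0(x)+(t-\tau(x))^+(k*u_0)(x).
\end{equation}

\begin{definition}\label{def}
Let $\tau$ be an entry time and $u=u^\tau$. Below, $t_0>0$, the function $\phi$ vanishes at $(t_0,x_0)$ and is differentiable there, and $(t,x)$ ranges over the points near $(t_0,x_0)$ with $t\le t_0$.
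\begin{itemize}
\item[(a)] $\tau$ is a \emph{lower solution} if it is lower semicontinuous, $\Sigma(0)=\ol{\Omega_0}$, and
\[
\phi_t\le\mu\cF[u](t_0,x_0,-\nabla\phi)\quad\text{at }(t_0,x_0)
\]
whenever $x_0\in\Sigma(t_0)$ and $\phi(t,x)\ge0$ for $x\in\Sigma(t)$.
\item[(b)] $\tau$ is an \emph{upper solution} if it is upper semicontinuous and
\[
\phi_t\ge\mu\cF[u](t_0,x_0,-\nabla\phi)\quad\text{at }(t_0,x_0)
\]
whenever $x_0\notin\Omega(t_0)$ and $\phi(t,x)\le0$ for $x\notin\Omega(t)$.
\end{itemize}
If $\tau$ is both, we call $(u,\Omega)$ a \emph{solution} of \eqref{P}.
\end{definition}

Suppose the range is locally $\{\Phi>0\}$, where $\Phi\in C^1$, $\Phi_t>0$ and $\nabla\Phi\ne0$. At a boundary point, the admissible vectors $(\phi_t,\nabla\phi)$ are $c_1(\Phi_t,\nabla\Phi)\mp c_2(1,0)$ with $c_1,c_2\ge0$. So (a) and (b) together say exactly that $V=\mu\cF[u](t,x,\nu)$.

\begin{lemma}\label{dist}
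Let $y\in\R^N$.
\begin{itemize}
\item[(i)] For a lower solution, $D(t):=\dist(y,\Sigma(t))$ is nonincreasing, and is Lipschitz on bounded intervals uniformly in $y$. For a.e.\ $t$ with $D(t)>0$, and every point $z\in\Sigma(t)$ nearest to $y$,
\[
-D'(t)\le\mu\cF[u]\Big(t,z,\frac{y-z}{|y-z|}\Big).
\]
\item[(ii)] For an upper solution, $R(t):=\dist(y,\Omega(t)^c)$ is nondecreasing. For a.e.\ $t$ with $R(t)>0$, and every point $z\notin\Omega(t)$ nearest to $y$,
\[
R'(t)\ge\mu\cF[u]\Big(t,z,\frac{z-y}{|z-y|}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
At points of differentiability, use $\phi=|x-y|-D(t)$ and $\phi=R(t)-|x-y|$. For the Lipschitz bound, let $0\le t_1<t_2\le T$, and take $C_1$ larger than $\mu\cF[u]$ for $t\le T$, $|p|\le1$. Minimise $(|x-y|^2+\eta^2)^{1/2}+C_1t$ over the compact set $\{t_1\le t\le t_2,\ x\in\Sigma(t)\}$. By (a), the minimum can only occur at $t=t_1$. Letting $\eta\to0$ gives $D(t_1)\le D(t_2)+C_1(t_2-t_1)$.
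\end{proof}

In particular, $\Sigma(t)=\ol{\Omega(t)}$ for a solution.

We now recall what is known about \eqref{S}. Let $v_0\ge0$ be Lipschitz with compact support, and put $G(0)=\{v_0>0\}$. The \emph{weak solution} with initial function $v_0$ is $v=E^+$, where $E$ is the bounded distributional solution of
\[
E_t=\Delta E^++f(t,x,E^+),\qquad E(0,\cdot)=v_0-\mu^{-1}\chi_{G(0)^c}.
\]
Its range is $G(t):=\{v(t,\cdot)>0\}$. For (i) and (iii) below see \cite{BC,Fr,DG,DMW}, and for (ii) see \cite{CE,DiB}.

\begin{theorem}\label{stefan}
Let $f$ be continuous and uniformly Lipschitz in $u$, with $f(t,x,0)\equiv0$.
\begin{itemize}
\item[(i)] The weak solution exists, is unique, and increases with $v_0$, $f$ and $\mu$.
\item[(ii)] $v$ is continuous on $[0,T]\times\R^N$. Its modulus of continuity depends only on $N$, $T$ and bounds for $\mu^{\pm1}$, $v$, $f(t,x,v)$ and $\nabla v_0$.
\item[(iii)] The sets $G(t)$ are bounded and nondecreasing, and $E(t,\cdot)=v(t,\cdot)-\mu^{-1}\chi_{G(t)^c}$ a.e.
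\end{itemize}
\end{theorem}

By (iii), $v_t\le\Delta v+f(t,x,v)$ in the sense of distributions, with equality in $\{v>0\}$. The Duvaut transform $W(t,x):=\int_0^tv(s,x)\,ds$ (see \cite{Fr}) satisfies, for each $t>0$,
\begin{equation}\label{W}
G(t)=\{W(t,\cdot)>0\},\qquad \Delta W=v-v_0+\frac1\mu\chi_{G(t)\setminus G(0)}-\int_0^tf(s,x,v)\,ds .
\end{equation}
We shall use Caffarelli's nondegeneracy estimate \cite{Ca} in the form
\begin{equation}\label{nd}
\max_{\ol B_h(y)}W(t,\cdot)\ge ch^2\qquad\text{if }y\in G(t),\ h\le1,\ B_h(y)\cap G(0)=\emptyset,
\end{equation}
where $c>0$ depends only on $N$, $\mu$ and the Lipschitz constant of $f$. Indeed, suppose this maximum is below a small fixed constant. Then $\Delta W\ge1/(2\mu)$ in $B_h(y)\cap G(t)$. So $W-|x-y|^2/(4N\mu)$ is subharmonic there and positive at $y$, and it must be positive somewhere on $\partial B_h(y)$.

\medskip
{\bf Strategy:} Theorem \ref{T1} rests on a comparison principle, proved by translating one solution and running it slightly faster. Distance functions and reachable sets are familiar tools for geometric flows; see \cite{So} and, for nonlocal velocities, \cite{BCLM}.

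For Theorem \ref{T2} we cannot pass to the limit in a conservation law. If the range is not convex, a jump may leave it and re-enter, pushing the boundary without being lost. Instead, as in \cite{DN1}, we trap the solution between solutions of two perturbed Stefan problems. These are not smooth, so we keep the ranges a distance $r$ apart, in the spirit of the sup-convolutions used in \cite{Kim}. The value of a local solution at one point then controls $u$ on a whole ball.

The main step (Lemma \ref{key}) is a balance law for the extrema of $u$ over spheres. It says that, to move the front a distance $h$ into or out of such a ball, the time integral of the density must reach about $h^2/(2\mu)$. By \eqref{W}, the function $W$ grows away from its free boundary with the same constant. A small change of $\mu$ therefore prevents contact.

\medskip
{\bf Notations:} $B_R(y)$ is an open ball, $B_R=B_R(0)$, and $A^c=\R^N\setminus A$. The sum of two sets is the Minkowski sum, and $a^+=\max\{a,0\}$.

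\section{Proof of Theorem \ref{T1}}

The theorem will be deduced from the following comparison principle.

\begin{proposition}\label{comp}
Let $\tau_1$ be a lower solution and $\tau_2$ an upper solution, whose initial functions $u_{0,1}\le u_{0,2}$ satisfy $(\mathbf I)$. Then $\tau_2\le\tau_1$, and hence $u^{\tau_1}\le u^{\tau_2}$.
\end{proposition}

{\bf Proof of Theorem \ref{T1}} (assuming Proposition \ref{comp}): Uniqueness and monotonicity in $u_0$ are immediate. We construct a solution in four steps.

{\bf Step 1:} A fixed point.

Let $u=u^\tau$ for some entry time $\tau$. Call a Lipschitz curve $\gamma$ a \emph{$u$-path} if
\[
p\cdot(\gamma(t)-\gamma(s))\le\mu\int_s^t\cF[u](t',\gamma(t'),p)\,dt'\qquad\text{for all }s<t,\ p\in\R^N.
\]
Let $S[u](x)\in[0,\infty]$ be the first time at which a $u$-path, starting in $\ol{\Omega_0}$ at time $0$, can arrive at $x$. Paths may stop at any time, and \eqref{Fb} bounds their speed. By the Arzel\`a--Ascoli theorem, $S[u]$ is a lower semicontinuous entry time that vanishes exactly on $\ol{\Omega_0}$, and $\{S[u]\le t\}$ is the set reached at time $t$. Clearly $S[u]$ increases when $u$ decreases.

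Let $\ol{\Omega_0}\subset B_{R_0}$, and let $\tau^0$ be the entry time of the balls of radius $R_0\exp(2\mu M_0\|k\|_1t)$. Define $\tau^{n+1}=S[u^{\tau^n}]$. By \eqref{Fb}, $\tau^1\ge\tau^0$. So $\tau^n$ increases to an entry time $\tau$, and dominated convergence in \eqref{ut} shows that $u^{\tau^n}$ decreases to $u:=u^\tau$. By Dini's theorem, $\cF[u^{\tau^n}]\to\cF[u]$ locally uniformly. Every $u$-path is a $u^{\tau^n}$-path, and uniform limits of $u^{\tau^n}$-paths are $u$-paths. Hence $\tau=S[u]$.

{\bf Step 2:} $\tau$ is a lower solution.

Let $\phi$ be as in Definition \ref{def}(a), and put $p_0=-\nabla\phi(t_0,x_0)$. Take a $u$-path from $\ol{\Omega_0}$ with $\gamma(t_0)=x_0$. Since $\gamma(t)\in\Sigma(t)$, as $h\downarrow0$ we have
\[
0\le\phi(t_0-h,\gamma(t_0-h))\le h\big[-\phi_t(t_0,x_0)+\mu\cF[u](t_0,x_0,p_0)\big]+o(h).
\]

{\bf Step 3:} The upper semicontinuous envelope $\tau^*$ of $\tau$ is an upper solution.

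Let $\tau^*(x_0)\ge t_0$, let $\phi$ be as in Definition \ref{def}(b) for $\tau^*$, and put $p_0=-\nabla\phi(t_0,x_0)$. The continuous vector field
\[
b(t,x):=\mu\int_{\{\xi\cdot p_0>0\}}\xi K(\xi)u(t,x-\xi)\,d\xi
\]
satisfies $p\cdot b\le\mu\cF[u](t,x,p)$ for all $p$, with equality for $p=p_0$. So its integral curves are $u$-paths.

Choose $x_n\to x_0$ and $t_n\uparrow t_0$ with $\tau(x_n)>t_n$. By Peano's theorem there are backward integral curves $\gamma_n$ with $\gamma_n(t_n)=x_n$. They satisfy $\tau(\gamma_n(t))>t$ for $t\le t_n$, since otherwise $x_n$ could be reached at time $t_n$. A subsequence converges to an integral curve $\gamma$ with $\gamma(t_0)=x_0$ and $\tau^*(\gamma(t))\ge t$. Thus $\phi(t,\gamma(t))\le0$ for $t\le t_0$ near $t_0$. Since $u\ge u^{\tau^*}$, at $(t_0,x_0)$ we obtain
\[
\phi_t\ge p_0\cdot b=\mu\cF[u](t_0,x_0,p_0)\ge\mu\cF[u^{\tau^*}](t_0,x_0,p_0).
\]

{\bf Step 4:} Conclusion.

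Proposition \ref{comp} gives $\tau^*\le\tau$. So $\tau$ is continuous and defines a solution. The properties of $\Omega(t)$ follow from this and Lemma \ref{dist}(i). By the same lemma, any $x\in\Omega(t)$ is joined to $\ol{\Omega_0}$ by a finite chain of points of $\Sigma(\tau(x))\subset\Omega(t)$ with arbitrarily short steps. As $k>0$ near the origin, \eqref{low} carries the positivity of $u(t,\cdot)$ along the chain. \hfill$\Box$

\medskip
To prove Proposition \ref{comp}, we first show that the boundary starts moving at once.

\begin{lemma}\label{start}
Every upper solution vanishes on $\ol{\Omega_0}$.
\end{lemma}

\begin{proof}
Let $x_0\in\partial\Omega_0$. Choose an open convex cone $\mathcal C$ and $s_0>0$ such that, with $\mathcal C_0=\mathcal C\cap B_{s_0}$, we have $x_0-\mathcal C_0\subset\Omega_0$ and $K>0$ on $\mathcal C_0$. The vector
\[
b:=\frac\mu2\int_{\mathcal C_0}\xi K(\xi)u_0(x_0-\xi)\,d\xi
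\]
belongs to $\mathcal C$, and for some $c>0$,
\[
\mu\cF[u](0,x_0,p)-b\cdot p\ge\frac\mu2\int_{\mathcal C_0}|\xi\cdot p|K(\xi)u_0(x_0-\xi)\,d\xi\ge3c|p| .
\]
Hence $\mu\cF[u](t,x,p)\ge b\cdot p+2c|p|$ for $(t,x)$ near $(0,x_0)$.

For small $t_1>0$, the point $y=x_0-t_1b$ lies in $\Omega_0$. Take $s\in(0,t_1)$ with $\ol B_s(y)\subset\Omega_0$. Suppose there is a first time $t_0\in(0,t_1]$ at which $\ol B_{s+ct}(y+tb)\not\subset\Omega(t)$. Then (b) applies to $\phi=s+ct-|x-y-tb|$ at a boundary point of this ball, with outer normal $\nu$. It gives $c+b\cdot\nu\ge b\cdot\nu+2c$, which is false. So $x_0=y+t_1b\in\Omega(t_1)$ for all small $t_1$.
\end{proof}

{\bf Proof of Proposition \ref{comp}:} Write $u_i=u^{\tau_i}$, $\Sigma_1(t)=\{\tau_1\le t\}$ and $\Omega_2(t)=\{\tau_2<t\}$, and fix $T>0$.

{\bf Step 1:} An accelerated copy of $u_2$.

Let $A$ be large, and then let $\alpha>0$ be so small that $\beta(t):=\lambda\alpha e^{At}\le1$ on $[0,T]$. For $|q|\le\alpha$, put
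\[
\theta(t):=\alpha+\int_0^te^{\beta(s)}ds,\qquad w_q(t,x):=e^{\beta(t)}u_2(\theta(t),x+q).
\]
Note that $\alpha\le\beta$ and $0\le\theta-t\le(1+2T)\beta$. If $x+q\in\Omega_2(\theta(t))$, then by \eqref{Lip},
\begin{align*}
\partial_tw_q&=A\beta w_q+e^\beta\cL w_q+e^{2\beta}f(\theta,x+q,e^{-\beta}w_q)\\
&\ge\cL w_q+f(t,x,w_q)+(A-C_1)\beta w_q,
\end{align*}
where $C_1$ depends only on $T$, $L$ and $\|k\|_1$. We fix $A=C_1$.

By Lemma \ref{start}, $\tau_2<\alpha/2$ near the compact set $\Sigma_1(0)$, and $k*u_{0,2}>0$ there. So \eqref{low} gives $c>0$ with $e^{\lambda\alpha}u_2(\alpha,\cdot)\ge u_{0,2}+c$ near $\Sigma_1(0)$. Hence there is $\ell_0\in(0,\alpha)$ such that
\[
w_q(0,\cdot)\ge u_{0,1}\ \text{ for }|q|\le\ell_0,\qquad \dist\big(\Sigma_1(0),\Omega_2(\alpha)^c\big)>\ell_0 .
\]

{\bf Step 2:} We show that
\begin{equation}\label{sep}
\dist\big(\Sigma_1(t),\Omega_2(\theta(t))^c\big)>\ell(t):=\ell_0e^{-t}\qquad\text{for }t\in[0,T].
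\end{equation}

The left side is lower semicontinuous in $t$. So if \eqref{sep} fails, it does so at a first time $t_0>0$. By Step 1 and Lemma \ref{mp},
\begin{equation}\label{ord}
u_1\le w_q\quad\text{on }[0,t_0]\times\R^N\quad\text{for }|q|\le\ell(t_0).
\end{equation}
Let $x_0\in\Sigma_1(t_0)$ and $y_0\notin\Omega_2(\theta(t_0))$ realise the distance at time $t_0$. As $\dist(y_0,\Sigma_1(t))$ is continuous in $t$, we have $|y_0-x_0|=\ell(t_0)$. Put $\nu=(y_0-x_0)/\ell(t_0)$ and $m=(x_0+y_0)/2$, and let
\[
D(t)=\dist(m,\Sigma_1(t)),\qquad R(s)=\dist(m,\Omega_2(s)^c).
\]
The points of $\Sigma_1(t_0)$ and $\Omega_2(\theta(t_0))^c$ nearest to $m$ are unique, namely $x_0$ and $y_0$. By the continuity of $D$ and the upper semicontinuity of $\tau_2$, the nearest points at times $t$ and $\theta(t)$ converge to $x_0$ and $y_0$ as $t\uparrow t_0$. Integrating the inequalities of Lemma \ref{dist}, we find
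\begin{align*}
D(t)&\le\tfrac12\ell(t_0)+(t_0-t)\big[\mu\cF[u_1](t_0,x_0,\nu)+o(1)\big],\\
R(\theta(t))&\le\tfrac12\ell(t_0)-(t_0-t)\big[\mu e^{\beta(t_0)}\cF[u_2](\theta(t_0),y_0,\nu)+o(1)\big].
\end{align*}
By \eqref{ord} with $q=y_0-x_0$, the first flux term is at most the second. Therefore
\[
\ell(t)<D(t)+R(\theta(t))\le\ell(t_0)+o(t_0-t),
\]
which contradicts $\ell'(t_0)<0$.

By \eqref{sep}, $\tau_2(x)<\theta(\tau_1(x))$ whenever $\tau_1(x)\le T$. Now let $\alpha\to0$, and then $T\to\infty$. \hfill$\Box$

\section{Proof of Theorem \ref{T2}}

In this section the hypotheses of Theorem \ref{T2} are in force, and $(u,\Omega)$ is the solution of \eqref{P}. The positive constants $c,C,C_i$ depend only on $N,T,\mu,f,\Omega_0,u_0$. We assume that $\kappa$ is small in terms of these data, and use the lengths
\[
r:=\kappa^{1/54},\qquad\rho:=r^4,\qquad\delta:=r^7,\qquad\sigma:=r^{18},\qquad r_1:=r-2\delta .
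\]
They are chosen so that
\[
\frac{\rho^2}r=\delta,\qquad r^3\rho^2=\rho\delta=\frac\sigma\delta=\frac\kappa{\delta\sigma^2}=r^{11}.
\]

Let $(v_\pm,G_\pm)$ be the weak solutions of \eqref{S} with
\begin{gather*}
\mu_\pm:=(1\pm r)\mu,\qquad f_\pm(t,x,u):=f(t,x,u)\pm Lru^+,\\
v_+(0,x):=\max_{|q|\le2r}u_0(x+q),\qquad v_-(0,x):=\min_{|q|\le2r}u_0(x+q),
\end{gather*}
and let $W_\pm$ be their Duvaut transforms. Then $G_+(0)=\Omega_0+B_{2r}$ and $G_-(0)+B_{2r}\subset\Omega_0$. By Theorem \ref{stefan}, $v_-\le v\le v_+$. Fix $M$, independent of $k$, that bounds $u$ and $v_+$ for $t\le T$.

\begin{proposition}\label{sand}
For $t\in[0,T]$,
\[
G_-(t)\subset\Omega(t)\subset G_+(t),\qquad v_--Cr^{11}\le u\le v_++Cr^{11}.
\]
\end{proposition}

{\bf Proof of Theorem \ref{T2}} (assuming Proposition \ref{sand}): It suffices to estimate the gap between the two perturbed solutions. Put
\[
X(t):=\int_{\R^N}(v_+-v_-)(t,x)\,dx+\frac1{\mu_+}|G_+(t)\setminus G_-(t)| .
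\]
As $u_0$ and $\partial\Omega_0$ are Lipschitz, $X(0)\le Cr$ and $G_+(0)\subset G_-(0)+B_{Cr}$. Integrate \eqref{W} over $\R^N$ for both solutions and subtract. Since $|G_-(t)|\le|G(T)|$, we get $X(t)\le Cr+C\int_0^tX$, and so $X\le Cr$. Both $u$ and $v$ vanish outside $G_+(t)$, so this proves the second estimate of the theorem. By Theorem \ref{stefan}(ii), the functions $v_+-v_-$ are equicontinuous in $r$. So the $L^1$ bound also gives the first estimate.

For the third, let $h=C_1r^{1/(N+2)}$ with $C_1$ large. Suppose that $y\in G_+(t)$ and $B_{3h}(y)\cap G_-(t)=\emptyset$. Then $B_{2h}(y)$ does not meet $G_+(0)$. In this ball $W_-(t,\cdot)=0$, and $\Delta W_+\ge-2LW_+$ by \eqref{W}. By \eqref{nd} and the mean value inequality for subsolutions,
\[
ch^{N+2}\le\int_{B_{2h}(y)}(W_+-W_-)(t,x)\,dx\le Cr .
\]
This is false for large $C_1$. So $G_+(t)\subset G_-(t)+B_{3h}$, and the third estimate follows. \hfill$\Box$

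\medskip
The proof of Proposition \ref{sand} takes four lemmas. By \eqref{kappa} and radial symmetry, $\int k\,\xi_i\xi_j\,d\xi=2\delta_{ij}$. Taylor's formula therefore gives, for smooth $\varphi$,
\begin{equation}\label{cons}
\|\cL\varphi-\Delta\varphi\|_{L^p}\le C\kappa\big(\|D^2\varphi\|_{L^p}+\|D^3\varphi\|_{L^p}\big),\qquad p=1,\infty .
\end{equation}

\begin{lemma}\label{transfer}
Let $t_0\le T$, and let $\Phi$ be continuous on $[0,t_0]\times\R^N$, with $0\le\Phi\le C$ and $|\nabla\Phi|\le C/\delta$. The differential inequalities below are meant in the sense of distributions.
\begin{itemize}
\item[(i)] If $\Phi(0,\cdot)\ge u_0$, and $\Phi_t\ge\Delta\Phi+f(t,x,\Phi)$ for $0<t<t_0$, $x\in\Omega(t)+B_\sigma$, then $u\le\Phi+Cr^{11}$.
\item[(ii)] If $\Phi(0,\cdot)\le u_0$, $\Phi(t,\cdot)=0$ outside $\Omega(t)$, and $\Phi_t\le\Delta\Phi+f(t,x,\Phi)$ in $(0,t_0)\times\R^N$, then $u\ge\Phi-Cr^{11}$.
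\end{itemize}
\end{lemma}

\begin{proof}
Mollify $\Phi$ in $x$ with a kernel supported in $B_\sigma$, and call the result $\Phi_\sigma$. Then $|\Phi_\sigma-\Phi|\le C\sigma/\delta$, and the mollification of $f(t,x,\Phi)$ differs from $f(t,x,\Phi_\sigma)$ by at most $C\sigma/\delta$. By \eqref{cons}, $|\cL\Phi_\sigma-\Delta\Phi_\sigma|\le C\kappa/(\delta\sigma^2)$. All three errors are $O(r^{11})$. So Lemma \ref{mp} applies with $c=Cr^{11}$, to $u-\Phi_\sigma$ in case (i) and to $\Phi_\sigma-u$ in case (ii).
\end{proof}

The next lemma turns an inclusion of ranges into an inequality between densities. Its proof uses Krylov's idea \cite{Kr} of translating before mollifying.

\begin{lemma}\label{order}
Let $t_0\le T$.
\begin{itemize}
\item[(i)] If $\Omega(t)+B_r\subset G_+(t)$ for all $t\le t_0$, then $u(t,x)\le v_+(t,y)+Cr^{11}$ for $t\le t_0$ and $|x-y|\le r_1$.
\item[(ii)] If $G_-(t)+B_r\subset\Omega(t)$ for all $t\le t_0$, then $u(t,x)\ge v_-(t,y)-Cr^{11}$ for $t\le t_0$ and $|x-y|\le r_1$.
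\end{itemize}
\end{lemma}

\begin{proof}
Fix $q$ with $|q|\le r_1$. For $\eta\in\R^N$, put
\[
\phi^\pm_\eta(t,x):=v_\pm(t,x+q+\eta)\pm M\delta^{-1}e^{Lt}|\eta|,\qquad\Phi_+:=\inf_\eta\phi^+_\eta,\quad\Phi_-:=\sup_\eta\phi^-_\eta .
\]
The functions $\Phi_\pm$ are continuous, take values in $[0,M]$, and are $(C/\delta)$-Lipschitz in $x$. Only $|\eta|\le\delta$ matters in their definition, and then $|q+\eta|\le r-\delta$. In particular, $\Phi_-(0,\cdot)\le u_0\le\Phi_+(0,\cdot)$.

In case (i), if $x\in\Omega(t)+B_\sigma$ and $|\eta|\le\delta$, then $x+q+\eta\in G_+(t)$. There \eqref{Lip} gives
\[
(\partial_t-\Delta)\phi^+_\eta=f_+\big(t,x+q+\eta,v_+(t,x+q+\eta)\big)+LM\delta^{-1}e^{Lt}|\eta|\ge f(t,x,\phi^+_\eta).
\]
By Kato's inequality, finite minima of these functions satisfy the same inequality. Hence so does $\Phi_+$, which is a uniform limit of such minima. Lemma \ref{transfer}(i) gives
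\[
u(t,x)\le\Phi_+(t,x)+Cr^{11}\le v_+(t,x+q)+Cr^{11}.
\]

In case (ii), $v_-$ is a subsolution in the whole space. The same argument gives $(\partial_t-\Delta)\Phi_-\le f(t,x,\Phi_-)$ everywhere. If $\Phi_-(t,x)>0$, then $x\in G_-(t)+B_r\subset\Omega(t)$. So Lemma \ref{transfer}(ii) applies, and $\Phi_-(t,x)\ge v_-(t,x+q)$.
\end{proof}

\begin{lemma}\label{small}
Let $t_0\le T$.
\begin{itemize}
\item[(i)] If $\Omega(t_0)\cap B_r=\Omega_0\cap B_{2r}=\emptyset$, then $u\le Cr^3$ in $[0,t_0]\times B_{r+2\rho}$.
\item[(ii)] If $G_-(t_0)\cap B_r=G_-(0)\cap B_{2r}=\emptyset$, then $v_-\le Cr^3$ in $[0,t_0]\times B_{r+2\rho}$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\Phi=2Me^{Lt}\big(1-(r_1/|x|)^N\big)^+$ satisfies $\Phi_t\ge\Delta\Phi+L\Phi$ for $|x|>r_1$. Moreover, $|\nabla\Phi|\le C/r$, $\Phi\ge M$ outside $B_{2r}$, and $\Phi\le Cr^3$ in $B_{r+2\rho}$. Apply Lemma \ref{transfer}(i) to $u$, and the usual maximum principle to $v_-$.
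\end{proof}

We now come to the main step. It is here that the constant in the Stefan condition emerges from the flux \eqref{F}.

\begin{lemma}\label{key}
Let $y\in\R^N$, $0<h\le2\rho$ and $0<t_0\le T$.
\begin{itemize}
\item[(i)] Let $0\le t_1<t_0$, and let $a(t)$ be measurable with $0\le a\le C_1r^3$. Suppose that $B_{r_1}(y)\subset\Omega(t)$ and $u(t,\cdot)\ge a(t)$ in $B_{r_1}(y)$ for $t_1<t<t_0$. If $\dist(y,\Omega(t_0)^c)\le r_1+h$, then
\[
\int_{t_1}^{t_0}a(t)\,dt\le\frac{h^2}{2\mu}+Cr^{11}.
\]
\item[(ii)] Suppose that $B_{r_1}(y)\cap\Omega_0=\emptyset$, and let $a(t)=\sup_{B_{r_1}(y)}u(t,\cdot)$. If $\dist(y,\Omega(t_0))\le r_1-h$, then
\[
\int_0^{t_0}a(t)\,dt\ge\frac{h^2}{2\mu}-Cr^{11}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may take $y=0$. Put $\Gamma=|\partial B_{r_1}|$. A sphere whose radius is within $3\rho$ of $r_1$ has area $(1+O(r^3))\Gamma$. Fix a smooth convex function $\zeta$ on $\R$ that vanishes on $(-\infty,0]$ and satisfies
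\[
\operatorname{spt}\zeta''\subset[0,\delta],\qquad\int\zeta''=1,\qquad|\zeta''|+|\zeta'''|\le C\delta^{-2}.
\]
Then $\zeta'\ge0$ and $(s-\delta)^+\le\zeta(s)\le s^+$.

{\bf Step 1:} A radial upper solution, for (i).

For $t_1<t\le t_0$, let $R(t)=\dist(0,\Omega(t)^c)\in[r_1,r_1+h]$. Put $m=C_1r^3$ and
\[
U(t,x):=\chi_{B_{R(t)}}(x)\min\Big\{m,\min_{|x'|=|x|}u(t,x')\Big\}.
\]
Then $U$ is radial, $U\le u$, and $U\ge a(t)$ in $B_{r_1}$. For fixed $x$, the times with $|x|<R(t)$ form an interval ending at $t_0$, or the empty set, and $U(\cdot,x)$ is Lipschitz on that interval.

Let $t$ be an interior point of the interval at which $U(\cdot,x)$ is differentiable. If $U(t,x)=m$, then $U_t=0\ge\cL U$. Otherwise $U(\cdot,x)$ touches $u(\cdot,x')$ from below at time $t$, for some $x'\in\Omega(t)$ with $|x'|=|x|$. Since $\cL U$ is radial, we then have $U_t(t,x)=u_t(t,x')\ge(\cL U-LU)(t,x)$. Consequently,
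\[
U(t_0,x)\ge\int_{t_1}^{t_0}\chi_{B_{R(t)}}(x)\,(\cL U-LU)(t,x)\,dt .
\]
Multiply by $\psi(x):=\zeta(|x|-r_1+\delta)$ and integrate. By the symmetry of $k$,
\begin{equation}\label{balA}
\int_{t_1}^{t_0}\!\!\int U\cL\psi\le\int\psi U(t_0,\cdot)+L\int_{t_1}^{t_0}\!\!\int\psi U+\int_{t_1}^{t_0}\!\!\int_{B_{R(t)}^c}\psi\,(k*U).
\end{equation}

{\bf Step 2:} Proof of (i).

We have $\int\psi U\le Cm\rho^2\Gamma\le Cr^{11}\Gamma$ at all times. Next, $\Delta\psi\ge\zeta''(|x|-r_1+\delta)\ge0$, and this lower bound is supported in $r_1-\delta\le|x|\le r_1$. So \eqref{cons} with $p=\infty$ gives
\[
\int U\cL\psi\ge(1-Cr^3)\Gamma a(t)-Cr^{11}\Gamma .
\]
For $x\in B_R$ we have $\psi(x+\xi)\le R-r_1+2\delta+|\xi|\chi_{\{|\xi|>\delta\}}$, and $\int_{|\xi|>\delta}k|\xi|\le\kappa\delta^{-2}$. Hence
\[
\int_{B_R^c}\psi\,(k*U)\le(R-r_1+2\delta)\int_{B_R^c}k*U+Cr^{11}\Gamma .
\]
Choose $z\notin\Omega(t)$ with $|z|=R(t)$. By Lemma \ref{flux}(i), the inequality $U\le u$ and Lemma \ref{dist}(ii), for a.e.\ $t$,
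\[
\int_{B_R^c}k*U=|\partial B_R|\,\cF[U](t,z,z/R)\le(1+Cr^3)\,\Gamma\,\frac{R'(t)}\mu .
\]
As $R$ is monotone, $\int_{t_1}^{t_0}(R-r_1+2\delta)R'\,dt\le\frac12(h+2\delta)^2$. Insert these estimates into \eqref{balA}. Since $h\delta+r^3h^2\le Cr^{11}$, we obtain (i).

{\bf Step 3:} A radial lower solution, for (ii).

The function $D(t)=\dist(0,\Sigma(t))$ is continuous, and $D(0)\ge r_1$. Decreasing $t_0$, we may assume that $D(t_0)=r_1-h$. Now put
\[
U(t,x):=\max_{|x'|=|x|}u(t,x').
\]
Then $U\ge u$, $U=0$ in $B_{D(t)}$, $U\le a(t)$ in $B_{r_1}$, and $U$ is Lipschitz in $t$. At a time where $U(\cdot,x)$ is differentiable, either $U=0$ and $U_t=0\le\cL U$, or $U(\cdot,x)$ touches $u(\cdot,x')$ from above for some $x'\in\Omega(t)$ with $|x'|=|x|$. In both cases
\[
U_t\le\chi_{B_{D(t)}^c}(\cL U+LU).
\]
Let $\psi$ be a smooth, radially nonincreasing function that equals $\zeta(r_1-|x|)$ for $|x|\ge r_1/2$ and satisfies $|D^2\psi|+|D^3\psi|\le C\delta^{-2}$. It vanishes outside $B_{r_1}$, so $\psi U(0,\cdot)=0$. Multiplying by $\psi$ and integrating gives
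\begin{equation}\label{balB}
\int_0^{t_0}\!\!\int_{B_{D(t)}}\psi\,(k*U)\le\int_0^{t_0}\!\!\int U(\cL\psi+L\psi).
\end{equation}

{\bf Step 4:} Proof of (ii).

Where $U\ne0$ we have $|x|\ge r_1-2\rho$, and there $\Delta\psi\le\zeta''(r_1-|x|)$. By \eqref{cons} with $p=1$,
\[
\int U(\cL\psi+L\psi)\le(1+C\rho^2)\Gamma a(t)+Cr^{11}\Gamma .
\]
On $B_D$ we have $\psi\ge(r_1-D-\delta)^+$. For a.e.\ $t$ with $D(t)\le r_1$, Lemma \ref{flux}(ii), the inequality $U\ge u$ and Lemma \ref{dist}(i) give
\[
\int_{B_D}k*U\ge|\partial B_D|\Big(\frac{-D'(t)}\mu-C\kappa r^{-2}\Big)\ge(1-Cr^3)\,\Gamma\,\frac{-D'(t)}\mu-Cr^{11}\Gamma .
\]
Finally, $\int_0^{t_0}(r_1-D-\delta)^+(-D')\,dt=\frac12((h-\delta)^+)^2$. Inserting these estimates into \eqref{balB} proves (ii).
\end{proof}

{\bf Proof of Proposition \ref{sand}:} By Lemma \ref{order}, it is enough to prove the two claims below. In each case the inclusion holds at $t=0$, and we let $t_0\le T$ be the supremum of the times up to which it holds. It then holds at $t_0$ too, because for $t_0>0$ each range at time $t_0$ is the union of the earlier ones. We must show that $t_0=T$.

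\smallskip
{\bf Claim 1.} $G_-(t)+B_r\subset\Omega(t)$ for $t\in[0,T]$.

We show that at time $t_0$ the inclusion improves to
\begin{equation}\label{imp}
G_-(t_0)+B_{r+\delta}\subset\Omega(t_0).
\end{equation}
This is clear if $t_0=0$. Otherwise, take any point outside $\Omega(t_0)$ as the origin. Then $G_-(t_0)\cap B_r=G_-(0)\cap B_{2r}=\emptyset$, so $v_-\le Cr^3$ in $[0,t_0]\times B_{r+2\rho}$ by Lemma \ref{small}.

Let $y\in G_-(t_0)$ with $|y|=r+\rho$, and put $t_1=\inf\{t:y\in G_-(t)\}$. For $t_1<t<t_0$ we have $B_r(y)\subset\Omega(t)$. By Lemma \ref{order}(ii),
\[
u(t,\cdot)\ge a(t):=(v_-(t,y)-Cr^{11})^+\qquad\text{in }B_{r_1}(y).
\]
As $0\notin\Omega(t_0)$, Lemma \ref{key}(i) applies with $h=\rho+2\delta$. Thus $W:=W_-(t_0,\cdot)$ satisfies
\[
W\le\frac{\rho^2}{2\mu}+Cr^{11}\qquad\text{on }\partial B_{r+\rho}.
\]
On the other hand, \eqref{W} gives
\[
\Delta W\ge\frac1{\mu_-}-LW\ge\frac{1+r}\mu-Cr^3\qquad\text{in }B_{r+\rho}\cap\{W>0\}.
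\]
Compare $W$ with
\[
\Theta(y):=\frac{1+r/2}{2\mu}\big((|y|-r-\delta)^+\big)^2 .
\]
In $B_{r+\rho}$ we have $\Delta\Theta\le(1+r/2)(1+Nr^3)/\mu$. On $\partial B_{r+\rho}$ we have
\[
\Theta\ge\frac{\rho^2}{2\mu}+\frac{r^9}{4\mu}-Cr^{11}>W .
\]
So $W-\Theta$ is subharmonic on $B_{r+\rho}\cap\{W>\Theta\}$ and vanishes on the boundary of this set, which must therefore be empty. Hence $W=0$ in $B_{r+\delta}$, and \eqref{imp} is proved.

Suppose $t_0<T$. If $t>t_0$ and $y\in G_-(t)$ has distance at least $\delta$ from $G_-(t_0)$, then \eqref{nd} gives $c\delta^2\le M(t-t_0)$. So $G_-(t)\subset G_-(t_0)+B_\delta$ for $t$ close to $t_0$. By \eqref{imp}, the inclusion persists beyond $t_0$, a contradiction.

\smallskip
{\bf Claim 2.} $\Omega(t)+B_r\subset G_+(t)$ for $t\in[0,T]$.

By the continuity of $\Omega(t)$ in Theorem \ref{T1}, it suffices to show that $\dist(\Omega(t_0),G_+(t_0)^c)>r$. Suppose not. In suitable coordinates, we then have $0\notin G_+(t_0)$ and $z=(r,0,\dots,0)\in\ol{\Omega(t_0)}$. Also $\Omega(t_0)\cap B_r=\Omega_0\cap B_{2r}=\emptyset$, so $t_0>0$ and Lemma \ref{small}(i) applies.

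Write $y=(y_1,y')$, and let $Q=\{0<y_1<1,\ |y'|<1\}$. For $y\in\rho\ol Q$ we have $B_{r_1}(y)\subset B_{r+2\rho}$ and
\[
|y-z|\le r-y_1+\rho^2/r=r_1-(y_1-3\delta).
\]
Put $a(t)=\sup_{B_{r_1}(y)}u(t,\cdot)$. Lemmas \ref{key}(ii), \ref{order}(i) and \ref{small}(i) give
\[
\int_0^{t_0}a\,dt\ge\frac{y_1^2}{2\mu}-Cr^{11},\qquad a(t)\le v_+(t,y)+Cr^{11},\qquad a(t)\le Cr^3;
\]
the first inequality is trivial if $y_1\le3\delta$. Taking $y_1=\rho$, we see that $t_0>\rho^2$. The last $\rho^2$ units of time contribute at most $Cr^{11}$ to the integral. Hence
\[
W_+(t,y)\ge\frac{y_1^2}{2\mu}-Cr^{11}\qquad\text{for }t_0-\rho^2\le t\le t_0,\ y\in\rho\ol Q .
\]
Rescale by $w(t,y):=\mu_+\rho^{-2}W_+(t_0+\rho^2t,\rho y)$. By \eqref{W}, in $[-1,0]\times\ol Q$,
\begin{equation}\label{w}
w_t-\Delta w+L\rho^2w\ge-1,\qquad w\ge\frac{1+r}2y_1^2-C_2r^3 .
\end{equation}
Moreover, $w\ge0$, $w(0,0)=0$, and $\Delta w(0,\cdot)\le C_3$ in $\R^N$.

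We show that the surplus $ry_1^2/2$ in \eqref{w} forces linear growth at the origin. The polynomial
\[
P(t,y):=\frac1{2N+1}\Big[y_1(1+2t-2|y'|^2)+2Ny_1^2\Big]
\]
satisfies $P_t\le\Delta P$ in $(-1,0]\times Q$, and $P\le y_1^2$ on the parabolic boundary. So
\[
\underline w:=\Big(\frac12+\frac r4\Big)y_1^2+\frac r4P-C_2r^3
\]
lies below $w$ on the parabolic boundary, and
\[
\underline w_t-\Delta\underline w+L\rho^2\underline w\le-1-\frac r2+C\rho^2\le-1 .
\]
By the maximum principle, $w\ge\underline w$ in $[-1,0]\times\ol Q$. As $w\ge0$, this yields
\[
w(0,y)\ge\frac{r\,y_1^+}{8(2N+1)}-C_2r^3\qquad\text{for }|y|\le\tfrac12 .
\]
For $\eta\le1/2$, the average of $w(0,\cdot)$ over $B_\eta$ is therefore at least $cr\eta-C_2r^3$. It is also at most $C_3\eta^2$, since $w(0,0)=0$ and $\Delta w(0,\cdot)\le C_3$. Choosing $\eta=cr/(2C_3)$ gives $c^2r^2/(4C_3)\le C_2r^3$, which is false for small $r$. This proves Claim 2. \hfill$\Box$

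\section{About Remarks \ref{R1} and \ref{R2}}

If $N=1$ and $\Omega(t)=(g,h)$, then \eqref{F} gives
\[
\cF[u](t,h,1)=\int_0^\infty k(\xi)\int_0^\xi u(t,h-s)\,ds\,d\xi=\int_g^h\!\!\int_h^\infty k(x-y)u(t,x)\,dy\,dx,
\]
and similarly at $g$. So the free boundary condition of \eqref{P} is that of \eqref{1D}. If $\Omega(t)=B_{h(t)}$ and $u$ is radial, Lemma \ref{flux}(i) turns it into
\[
h'(t)=\frac\mu{|\partial B_{h(t)}|}\int_{B_{h(t)}}\int_{\R^N\setminus B_{h(t)}}k(x-y)u(t,x)\,dy\,dx .
\]
This is the condition of \cite{CQW,DN2}, with the diffusion rate absorbed into $k$ and $\mu$. The solutions constructed in \cite{CDLL,CQW,DN2} have $C^1$ boundaries moving with positive speed. They are thus solutions in the sense of Definition \ref{def}, and by Theorem \ref{T1} they coincide with ours.

With $k=k_\epsilon$ from \eqref{keps}, problem \eqref{1D} is the unmodified problem of \cite[Section 5]{DN1}, with $d=1$ and $C_1=C_*$. By Theorem \ref{T2}, its density and both of its free boundaries converge to those of \eqref{S}, uniformly for $t\le T$. Hence, under our assumptions on $f$, the conjecture in \cite[Remark 1.4]{DN1} has a negative answer.

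For Remark \ref{R2}, let $k$ be bounded and let $f=f(u)$ satisfy the Fisher--KPP hypotheses of \cite{DN2}, with positive zero $u^*$. It is proved there that there are $L_*\ge0$ and $c_0\in(0,\infty]$ such that every radial solution with $h(0)>L_*$ satisfies $h(t)/t\to c_0$, and $u\to u^*$ locally uniformly. Here $L_*$ can be taken to be $0$ if $f'(0)\ge\|k\|_1$, and $c_0$ is finite exactly when $k$ has a finite first moment.

Now suppose only that $\Omega_0$ contains a ball of radius larger than $L_*$. Then $u_0$ lies between two such radial initial functions, possibly with different centres. Theorem \ref{T1} gives $u\to u^*$ locally uniformly, and
\[
\lim_{t\to\infty}\frac1t\min_{x\in\partial\Omega(t)}|x|=\lim_{t\to\infty}\frac1t\max_{x\in\partial\Omega(t)}|x|=c_0 .
\]

\end{document}
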